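# Affine diagrams and the radii in all rotation planes of a root system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostant showed that the radii of the circles in the Coxeter projection of a root system are given by the spectrum of an operator built from the marks of the extended Dynkin diagram. We extend this to every plane rotated by an automorphism of the root system. The extended diagram is replaced by a disjoint union of affine diagrams, some of them twisted.

The extension rests on a converse to Kostant's construction. If a normal element of a simple Lie algebra is an eigenvector of an automorphism of finite order, with nonreal eigenvalue, then it is a linear combination of elements $\sum\sqrt{n_i}\,E_i$ attached to commuting affine diagrams. The only exceptions occur for triality and eigenvalues of order 3 or 6, and there the statement is false. For the planes of order 24 and 20 in $E_8$ we write out the operator in root vectors and find its eigenvalues.

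**Key Words:** Gosset circles, cyclic element, affine Dynkin diagram, regular element, periodic grading, Cartan subspace, $E_8$.

**Mathematics Subject Classification (2020):** 17B22, 17B40, 17B70, 20F55.

## 0. Introduction

**0.1.** Throughout, $\mathfrak g$ is a simple Lie algebra over $\mathbb C$ of rank $\ell$, with Cartan subalgebra $\mathfrak h$, root system $\Delta$ and Weyl group $W$. We fix a positive multiple $(\,,\,)$ of the Killing form and use it to regard $\Delta$ as a subset of a real form $\mathfrak h_{\mathbb R}$ of $\mathfrak h$.

Let $u\mapsto u^*$ be a conjugate linear anti-automorphism which fixes $\mathfrak h_{\mathbb R}$ pointwise and whose $-1$ eigenspace is a compact form. Put $\|u\|^2=(u,u^*)$, and choose unit root vectors with $e_\varphi^*=e_{-\varphi}$. An element $u$ is *normal* if $[u,u^*]=0$. It is then semisimple and has the same centralizer as $u^*$. An automorphism is *unitary* if it commutes with $*$. We write $u\otimes u$ for the operator $y\mapsto (u,y)u$.

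Let $\alpha_0,\dots,\alpha_\ell$ be the lowest root and the simple roots, $n_0,\dots,n_\ell$ the marks, and $h=\sum n_i$ the Coxeter number. The projection of $\Delta$ to the Coxeter plane lies on $\ell$ circles, which for $E_8$ are the Gosset circles. By [K-10, Theorem 1.20], their squared radii are the eigenvalues of
$$\frac2h\sum_{i=0}^{\ell}n_i\,\alpha_i\otimes\alpha_i .\tag{0.1}$$
The proof uses the normal element $\sum\sqrt{n_i}\,e_{\alpha_i}$, which goes back to [K-59].

Call a plane in $\mathfrak h_{\mathbb R}$ a *rotation plane of order* $d\ge3$ if some $w\in\operatorname{Aut}\Delta$ acts on it as a rotation of order $d$. Our object is to extend (0.1) to all such planes.

Write $V(w,\zeta)$ for the $\zeta$-eigenspace of $w$ in $\mathfrak h$. After replacing $w$ by a power, a rotation plane is the span $Y_x$ of the real and imaginary parts of a vector $x\in V(w,\zeta)$, where $\zeta=e^{2\pi\mathrm i/d}$. Rotation planes may come in continuous families, and they may be orthogonal to some roots.

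**0.2.** Let $D$ be a connected affine Dynkin diagram, twisted or not, with Cartan matrix $(a_{ik})$ and marks $n_i$, so that $\sum_k a_{ik}n_k=0$. A *frame of type* $D$ is a family of unit vectors $E_i\in\mathfrak g$, $i\in D$, such that the elements $H_i=[E_i,E_i^*]$ are nonzero and
$$[E_i,E_k^*]=0\quad(i\ne k),\qquad [H_i,E_k]=(H_i,H_k)E_k,\qquad 2(H_i,H_k)=a_{ik}(H_i,H_i).\tag{0.2}$$
The *Kostant element* of the frame is $\sum_{i\in D}\sqrt{n_i}\,E_i$. Two frames *commute* if the vectors of one commute with the vectors of the other and with their adjoints.

Let $w\in\operatorname{Aut}\Delta$, $d\ge3$ and $\zeta=e^{2\pi\mathrm i/d}$. The order $r$ of $w$ modulo $W$ is 1, 2 or 3. If $r\nmid d$, replace $w$ by $w^k$ with $r\mid k$ and $k\equiv1\bmod d$. This loses no planes, so we may assume $r\mid d$.

Let $\mu$ be the diagram automorphism in the class of $w$, acting on $\mathfrak g$ by permuting $e_{\alpha_1},\dots,e_{\alpha_\ell}$. Let $\rho^\vee$ take the value 1 on each simple root, and put
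$$\theta=\mu\circ\exp(2\pi\mathrm i\operatorname{ad}\rho^\vee/d).\tag{0.3}$$
This is a unitary automorphism of order $d$. Let $\mathfrak g_k$ be its $\zeta^k$-eigenspace. For $w\in W$ this is the grading by height modulo $d$. One case will need separate treatment:

> (T) the automorphism has order 3 modulo inner ones, so that $\mathfrak g$ is of type $D_4$, and $d$ is 3 or 6.

**Theorem 0.1.** *Exclude (T). There exist pairwise commuting frames $\{E_i\}_{i\in D_j}$, $j=1,\dots,a$, in $\mathfrak g_1$, and an injective linear map $x\mapsto(t_1,\dots,t_a)$ from $V(w,\zeta)$ to $\mathbb C^a$, with the following property. For $x\neq0$ put $c_i=t_j\sqrt{n_i}$ for $i\in D_j$, and define an operator on $\mathfrak g_0$ by*
$$A=\sum_{i,k}\overline{c_i}\,c_k\,\operatorname{ad}E_i^*\operatorname{ad}E_k .\tag{0.4}$$
*Then the nonzero eigenvalues of $2A/\sum|c_i|^2$ are the squared radii of the circles in the projection of $\Delta$ to $Y_x$. An eigenvalue of multiplicity $m$ corresponds to exactly $md$ roots.*

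*In case (T) the same holds with frames taken in the algebra of type $F_4$ containing $\mathfrak g$.*

Outside (T), the span of the $H_i$ is an $A$-stable subspace of $\mathfrak g_0$, on which $A=\sum|c_i|^2H_i\otimes H_i$. For a Coxeter element and $d=h$ this span is $\mathfrak g_0=\mathfrak h$, and we recover (0.1).

Theorem 0.1 will follow from a statement about arbitrary automorphisms of finite order.

**Theorem 0.2.** *Let $\theta$ be any unitary automorphism of $\mathfrak g$ of finite order, and let $\mathfrak g(\zeta)$ be its eigenspace for a root of unity $\zeta$ of order $d$. Assume that $d\ge3$ and (T) does not hold, or that $d=2$ and $\theta$ is inner. Then every subspace of $\mathfrak g(\zeta)$ consisting of commuting normal elements lies in the span of the Kostant elements of pairwise commuting frames in $\mathfrak g(\zeta)$.*

*In case (T) this conclusion can fail, both for $d=3$ and for $d=6$.*

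A *Cartan subspace* of $\mathfrak g(\zeta)$ is a maximal subspace of commuting semisimple elements [Vi].

**Corollary 0.3.** *Let $\theta$ and $\zeta$ satisfy the assumptions of Theorem 0.2, with $\theta$ of order $d$. Then, up to conjugacy under $\exp\operatorname{ad}\mathfrak g^\theta$, every Cartan subspace of $\mathfrak g(\zeta)$ has a basis consisting of the Kostant elements of commuting frames.*

**0.3.** The operator (0.1) is, up to scale, the mass matrix of affine Toda field theory, diagonalized by Freeman [Fr] and by Fring, Liao and Olive [FLO]. Brillon and Schechtman [BS] treat the other eigenvectors of a Coxeter element.

The closest earlier work is Luu's. In [L-25, Theorem 1] he takes an eigenvector $\Lambda$ of an element $w\in W$ which has no fixed vector and has a lift of the same order. He shows that the masses of the associated theory are the numbers $|\nu(\Lambda)|$, one for each orbit of roots. In [L-26] he computes them from Carter's matrices, in particular for a family of classes of type $D$. The diagonalization in Lemma 3.1 below is the one used in these papers.

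What we add is the form of the eigenvector in the graded picture, and hence the form of the operator, with no condition on $w\in W$ or on the order of its lift. Luu observes in [L-25] that a Toda-like form is usually obstructed, because the eigenvector involves root vectors whose roots differ by a root. Frames avoid this obstruction, since the $E_i$ need not be root vectors for $\mathfrak h$.

For $d=2$, Corollary 0.3 is the description of a Cartan subspace by strongly orthogonal roots, due to Kostant [K-55] and Sugiura [Su]. The cyclic elements of [EKV] generalize [K-59] in a different direction, starting from nonprincipal nilpotent elements.

Several ingredients are borrowed. The reduction to a Levi subalgebra in §3.1 follows ideas of [Vi] and [RLYG]. The use of Kostant's section in §3.2 is as in [Pa], and minimizing the norm is the method of [KN]. The subsystems used for the orders 24 and 20 are familiar from the subgroups ${}^3D_4(q^2)$ and $SU_5(q^2)$ of $E_8(q)$ [LSS]. Our proof uses Springer's list of regular elements [Sp], so it is not free of classification.

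## 1. Frames and blocks

**1.1.** In a frame, $\sum n_kH_k$ is fixed by $*$ and is orthogonal to every $H_i$, by (0.2). Hence it is zero.

Now take pairwise commuting frames, and let $i$ and $k$ run over all their nodes. The first two relations of (0.2) still hold. The $E_i$ are orthonormal, because for $i\neq k$
$$0=(H_i,[E_i,E_k^*])=(H_i,H_i)(E_i,E_k^*).$$
For $X=\sum c_iE_i$ and $y$ in the span of the $H_i$ we obtain
$$\|X\|^2=\sum|c_i|^2,\qquad [X,X^*]=\sum|c_i|^2H_i,\qquad [X^*,[X,y]]=\sum|c_i|^2(H_i,y)H_i.\tag{1.1}$$
In particular, the Kostant elements of the frames are normal, orthogonal, and commute with one another.

**Lemma 1.1.** *Let $\theta$ be a unitary automorphism of a $*$-stable semisimple subalgebra of $\mathfrak g$, preserving the form. Suppose this subalgebra is the direct sum of ideals $\mathfrak s,\theta\mathfrak s,\dots,\theta^{p-1}\mathfrak s$, with $\theta^p\mathfrak s=\mathfrak s$. For a root of unity $\zeta$, the map*
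$$u\mapsto\tilde u=p^{-1/2}\sum_{k=0}^{p-1}\zeta^{-k}\theta^ku$$
*is an isomorphism from the $\zeta^p$-eigenspace of $\theta^p$ in $\mathfrak s$ onto the $\zeta$-eigenspace of $\theta$. It carries frames to frames of the same type, and commuting frames to commuting frames.*

**Proof.** The first assertion is clear. The ideals commute and are orthogonal. Hence $\|\tilde u\|=\|u\|$ and
$$[\tilde u,\tilde v^*]=p^{-1}\sum_k\theta^k[u,v^*],\qquad [\tilde u,\tilde v]=p^{-1}\sum_k\zeta^{-2k}\theta^k[u,v].$$
Thus $H_i$ is replaced by $p^{-1}\sum_k\theta^kH_i$. This divides by $p$ both the numbers $(H_i,H_k)$ and the eigenvalues of $\operatorname{ad}H_i$ on the frame, so (0.2) is preserved. QED

**1.2.** We use the following form of Kac's classification [Ka, §§8.3–8.6]. Let $\mathfrak s$ be simple of type $X_N$, and let $\tau$ be an automorphism of order $m$, whose order modulo inner automorphisms is $r$. Let $D=X_N^{(r)}$ have $\ell_0+1$ nodes. Then there are integers $s_i\ge0$, $i\in D$, such that:

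* $m=r\sum n_is_i$;
* $\mathfrak s^\tau$ has a Cartan subalgebra $\mathfrak t$ of dimension $\ell_0$, and its Dynkin diagram consists of the nodes with $s_i=0$;
* there are $\mathfrak t$-weight vectors $E_i$ with $\tau E_i=e^{2\pi\mathrm is_i/m}E_i$, whose weights $\beta_i$ have the Cartan matrix of $D$;
* the $e^{2\pi\mathrm i/m}$-eigenspace is generated, as an $\mathfrak s^\tau$-module, by the $E_i$ with $s_i=1$.

Put $h(D)=r\sum n_i$. For $r=1$ this is the Coxeter number. It equals $2k$ for $A_{k-1}^{(2)}$ with $k$ odd and for $D_k^{(2)}$. It equals $14,18,12$ for $A_7^{(2)},E_6^{(2)},D_4^{(3)}$ respectively. These are the only diagrams we need, and for each of them $X_N$ has exactly $\ell_0h(D)$ roots.

Let $w$ be an automorphism of order $m$ of a root system, all of whose orbits on the roots have length $m$. A $w$-stable subsystem $\Psi$ is a *block of type* $D[p]$ if the following hold.

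1. The element $w$ permutes the $p$ irreducible components of $\Psi$ cyclically.
2. It fixes no nonzero vector in the span of $\Psi$.
3. One has $m=p\,h(D)$ with $D=X_N^{(r)}$. Here $X_N$ is the type of a component, and $r$ is the order of $w^p$ on that component modulo its Weyl group.

We write $D$ for $D[1]$. A subsystem is *closed* if it contains every root which is a sum of two of its roots.

**Lemma 1.2.** *Let $\mathfrak l\subset\mathfrak g$ be a $*$-stable simple subalgebra with a $*$-stable Cartan subalgebra $\mathfrak a$. Let $\tau$ be a unitary automorphism of $\mathfrak l$ with $\tau^m=1$, inducing on $\mathfrak a$ an element $w$ as above. Let $\Psi$ be a closed block of type $D[p]$, let $\mathfrak s$ be the corresponding semisimple subalgebra, and put $\epsilon=e^{2\pi\mathrm i/m}$.*

*Then the $\epsilon$-eigenspace of $w$ in the span of $\Psi$ is a line. It is spanned by the Kostant element of a frame of type $D$ lying in the $\epsilon$-eigenspace $\mathfrak s(\epsilon)$ of $\tau$.*

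**Proof.** By Lemma 1.1 we may assume $p=1$. Each orbit of root spaces contributes one dimension to each of the $m$ eigenspaces of $\tau$. By conditions 2 and 3,
$$\dim\mathfrak s^\tau=|\Psi|/m=\ell_0 .$$
So $\mathfrak s^\tau=\mathfrak t$, and all $s_i$ are positive. Since $r\sum n_is_i=m=r\sum n_i$, all $s_i$ equal 1. Therefore the $E_i$ form a basis of $\mathfrak s(\epsilon)$, which has dimension $\ell_0+1$. The root spaces account for $\ell_0$ of these dimensions, so the span of $\Psi$ contributes a line $\mathbb Cx$.

Normalize the $E_i$ to unit length. Since $\mathfrak t$ is $*$-stable, $E_k^*$ has weight $-\beta_k$. The bracket $[E_i,E_k^*]$ lies in $\mathfrak s^\tau=\mathfrak t$ and has weight $\beta_i-\beta_k$, so it vanishes for $i\ne k$. By invariance of the form, $H_i$ is the vector of $\mathfrak t$ dual to $\beta_i$. Thus the $E_i$ are a frame.

Write $x=\sum c_iE_i$. This element is normal because it lies in $\mathfrak a$. By (1.1), $\sum|c_i|^2H_i=0$, so $|c_i|^2$ is proportional to $n_i$. After multiplying the $E_i$ by scalars of modulus 1, we find that $x$ is a multiple of $\sum\sqrt{n_i}\,E_i$. QED

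## 2. Regular elements

**2.1.** Let $a(m)$ be the number of degrees of $W$ divisible by $m$, and let $\epsilon$ be a primitive $m$th root of unity. A vector is *regular* if no root vanishes on it. We need three results of Springer [Sp, Theorems 3.4 and 4.2, §5].

(S1) Every $V(w,\epsilon)$ with $w\in W$ lies in one such eigenspace of dimension $a(m)$, and those of dimension $a(m)$ are $W$-conjugate.

(S2) If $w\in W$ and $V(w,\epsilon)$ contains a regular vector, then it has dimension $a(m)$. The eigenvalues of $w$ are then the $\epsilon^{-e}$, where $e$ runs over the exponents.

(S3) In the exceptional types, the numbers $m\ge3$ for which this happens are:

* $G_2$: 3, 6;
* $F_4$: 3, 4, 6, 8, 12;
* $E_6$: 3, 4, 6, 8, 9, 12;
* $E_7$: 3, 6, 7, 9, 14, 18;
* $E_8$: 3, 4, 5, 6, 8, 10, 12, 15, 20, 24, 30.

For the rest of §2, $\Delta$ is any irreducible root system, and $w\in\operatorname{Aut}\Delta$ has order $m\ge2$. We assume that

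> (R) $w$ has no nonzero fixed vector, and it has a regular eigenvector $x$ with eigenvalue $\epsilon=e^{2\pi\mathrm i/m}$.

All orbits of $w$ on $\Delta$ then have length $m$.

**Proposition 2.1.** *Assume (R), and exclude the following cases:*

*(i) $m=2$ and $w\notin W$;*

*(ii) $w$ has order 3 modulo $W$, and $m$ is 3 or 6;*

*(iii) $\Delta=E_8$ and $m=15$.*

*Then $\Delta$ has a closed subsystem which is an orthogonal union of blocks and whose span contains $V(w,\epsilon)$.*

**Proof.** If $m=2$, then $w=-1\in W$. It is well known that $\Delta$ then contains $\ell$ strongly orthogonal roots. These give $\ell$ blocks of type $A_1^{(1)}$. Assume from now on that $m\ge3$.

*Type $A$.* If $w\in W$, it is a Coxeter element, and $\Delta$ itself is a block.

Otherwise $w=-\pi$ for a permutation $\pi$, whose cycles all have odd length because $w$ has no fixed vector. Let $k>1$ be the order of $-\epsilon$. The coordinates of $x$ are distinct. So a cycle on which $x\ne0$ has length exactly $k$, and there is at most one other cycle, of length 1. Thus $k$ is odd and $m=2k$. The roots supported on a $k$-cycle form a block of type $A_{k-1}^{(2)}$, and the span of these blocks contains $V(w,\epsilon)$.

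*Types $B$, $C$, $D$.* If $w$ has order 3 modulo $W$, then $\Delta=D_4$, and $m$ is the order of an element of $\operatorname{Aut}\Delta=W(F_4)$ and is divisible by 3. By (ii), $m=12$, and $\Delta$ is a block of type $D_4^{(3)}$.

In all other cases $w$ is a signed permutation in suitable coordinates, and all its cycles are negative. No two coordinates of $x$ agree up to sign. If $x\neq0$ on a cycle of length $k$, then $\epsilon^k=-1$, and it follows that $m=2k$. There is at most one other cycle. It has length 1 and does not contribute to $V(w,\epsilon)$.

In type $C$, the roots supported on a $k$-cycle form a block of type $C_k^{(1)}$. In types $B$ and $D$, take the roots $\pm\varepsilon_i\pm\varepsilon_j$ supported on the cycle. They form a block of type $D_k^{(2)}$ if $k\ge3$, and of type $A_1^{(1)}[2]$ if $k=2$. In each case the union of the blocks is closed.

*Exceptional types.* If $w\in W$, then by (S2) $m$ divides no exponent. This removes 4 and 8 from the list for $E_6$, and 3, 7 and 9 from the list for $E_7$.

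If $w\notin W$, then $\Delta=E_6$ and $m$ is even. Apply (S2) and (S3) to $-w\in W$ and $-\epsilon$. They give $m\in\{4,6,8,12,18\}$. For $m=8$ the element $-w$ has the eigenvalue $-1$, which is excluded by (R). We denote this coset by ${}^2E_6$.

The remaining cases, and the blocks we shall find, are as follows.

| $\Delta$ | $m$: blocks |
|---|---|
| $G_2$ | 6: $G_2^{(1)}$;  3: $A_2^{(1)}$ |
| $F_4$ | 12: $F_4^{(1)}$;  8: $B_4^{(1)}$;  6: $2A_2^{(2)}$;  4: $2A_1^{(1)}[2]$;  3: $2A_2^{(1)}$ |
| $E_6$ | 12: $E_6^{(1)}$;  9: $A_2^{(1)}[3]$;  6: $A_2^{(1)}[2]+A_2^{(2)}$;  3: $3A_2^{(1)}$ |
| ${}^2E_6$ | 18: $E_6^{(2)}$;  12: $D_4^{(3)}$;  6: $3A_2^{(2)}$;  4: $2A_1^{(1)}[2]$ |
| $E_7$ | 18: $E_7^{(1)}$;  14: $A_7^{(2)}$;  6: $3A_2^{(2)}$ |
| $E_8$ | 30: $E_8^{(1)}$;  24: $D_4^{(3)}[2]$;  20: $A_4^{(2)}[2]$;  12: $2D_4^{(3)}$;  10: $2A_4^{(2)}$ |
| $E_8$ | 8: $2D_4^{(2)}$;  6: $4A_2^{(2)}$;  5: $2A_4^{(1)}$;  4: $4A_1^{(1)}[2]$;  3: $4A_2^{(1)}$ |

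In each entry the number of blocks is $a(m)$. For ${}^2E_6$ it is $a(m')$, where $m'$ is the order of $-\epsilon$.

It suffices to exhibit an element $w_1\in wW$ and a closed subsystem whose pieces satisfy conditions 1–3 for $w_1$ and the number $m$, with $\epsilon$ an eigenvalue on each piece. Indeed, $V(w_1,\epsilon)$ then has the maximal dimension and lies in the span of the subsystem. By (S1) and (S2), applied to the negatives in the case ${}^2E_6$, we may conjugate so that $V(w_1,\epsilon)=V(w,\epsilon)$. Then $w^{-1}w_1\in W$ fixes the regular vector $x$, and so $w_1=w$.

All the subsystems are standard closed ones. In $G_2$ we take the long $A_2$, and in $F_4$ the subsystem $2A_2$ has one long and one short component. The elements $w_1$ are these.

(a) When all blocks are untwisted with $p=1$, take a Coxeter element of the subsystem. When all are of type $A_2^{(2)}$, or all of type $A_4^{(2)}$, take its negative. For $A_7^{(2)}$ take the negative of a 7-cycle in $W(A_7)$.

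(b) For $m=4$, and for $m=8$ in $E_8$, take a product of negative cycles of length $m/2$ in the Weyl group of $D_4\subset F_4$, $D_4\subset E_6$ or $D_8\subset E_8$. For ${}^2E_6$ multiply it by $-1$.

(c) Let $Q$ be the root lattice of $A_2$, with dual $Q^\vee$, and let $c$ be a Coxeter element. The lattice $E_6$ consists of the triples in $(Q^\vee)^3$ whose entries are congruent modulo $Q$.

For $m=9$ take $(u_1,u_2,u_3)\mapsto(cu_3,u_1,u_2)$. It lies in $W$ because its order is odd. Its negative serves for ${}^2E_6$ with $m=18$.

For $m=6$ take $(u_1,u_2,u_3)\mapsto-(u_2,cu_1,cu_3)$. It lies in $W$ because it acts trivially on the discriminant group, which is generated by the class of $(\lambda,-\lambda,0)$ with $\lambda\in Q^\vee\setminus Q$.

(d) Let $Q$ be the root lattice of $D_4$, and let $g$ be a Coxeter element of $W(F_4)=\operatorname{Aut}Q$. Its eigenvalues are the primitive 12th roots of unity, and it has order 3 on $Q^\vee/Q$. The lattice $E_8$ consists of the pairs $(u,v)\in Q^\vee\oplus Q^\vee$ with $u\equiv v \bmod Q$. For $m=12$ take $(g,g)$. For $m=24$ take
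$$(u,v)\mapsto(g^2v,\,g^{-1}u).\tag{2.1}$$
This preserves the lattice, and its square is $(g,g)$.

The centralizer in $W(E_6)$ of the diagram automorphism is $W(F_4)$, and it acts as $\operatorname{Aut}Q$ on the subsystem $D_4$ of fixed roots. For ${}^2E_6$ with $m=12$, take the negative of the element corresponding to $g$.

(e) Let $Q$ be the root lattice of $A_4$ and $c$ a Coxeter element. The lattice $E_8$ also consists of the pairs $(u,v)\in Q^\vee\oplus Q^\vee$ with $v\equiv2u\bmod Q$. For $m=20$ take
$$(u,v)\mapsto(v,\,-cu).\tag{2.2}$$
This preserves the lattice because $-1\equiv4\bmod5$, and its square is $(-c,-c)$.

In every case $w_1^p$ acts on a component without fixed vectors, with the eigenvalue $\epsilon^p$, and with the outer order shown in the table. This is what was required. QED

**2.2.** Case (iii) disappears when we pass to the Lie algebra.

**Proposition 2.2.** *Let $\mathfrak l\subset\mathfrak g$ be a $*$-stable simple subalgebra with a $*$-stable Cartan subalgebra $\mathfrak a$. Let $\tau$ be a unitary automorphism of $\mathfrak l$ with $\tau^m=1$, inducing on $\mathfrak a$ an element $w$ which satisfies (R). Exclude (i) and (ii). Then $V(w,\epsilon)$ is spanned by the Kostant elements of commuting frames in the $\epsilon$-eigenspace of $\tau$.*

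**Proof.** Outside (iii), apply Lemma 1.2 to the blocks of Proposition 2.1. The frames commute because the union of the blocks is closed.

In case (iii) put $c=-w^8$. Then $c^2=w$ and $V(c,e^{2\pi\mathrm i/30})=V(w,\epsilon)$, so $c$ satisfies (R) with $m=30$. Let $\tau'$ be a unitary lift of $c$. Since $w$ has no fixed vector, any two of its unitary lifts are conjugate under the compact torus of $\mathfrak a$. We may therefore arrange that $\tau'^2=\tau$, and then $\tau'^{30}=1$. The frame obtained for $\tau'$ and $m=30$ serves for $\tau$. QED

## 3. Normal eigenvectors and the radii

**3.1.** We shall use the following fact [Ka, Lemma 8.1].

> (F) For an automorphism of finite order of a reductive Lie algebra, the centralizer of a Cartan subalgebra of the fixed algebra is a Cartan subalgebra.

The reductive case follows from the simple case by decomposing into the center and the orbits of simple ideals.

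**Proof of the first assertion of Theorem 0.2.** Let $\mathfrak c\neq0$ be the given subspace, and let $r$ be the order of $\theta$ modulo inner automorphisms. Replacing $\theta$ by a power prime to its order, we may assume $\zeta=e^{2\pi\mathrm i/d}$.

Let $\mathfrak m$ be the fixed algebra of $\theta^d$, and let $\mathfrak z$ be the centralizer of $\mathfrak c$ in $\mathfrak m$. Choose a $*$-stable Cartan subalgebra $\mathfrak t$ of $\mathfrak z^\theta$. Let $\mathfrak l$ be the centralizer of $\mathfrak t$ in $\mathfrak m$, and put $\mathfrak a=\mathfrak l\cap\mathfrak z$. All these algebras are stable under $\theta$ and $*$, and so are reductive.

By (F), $\mathfrak a$ is a Cartan subalgebra of $\mathfrak z$. Since $\mathfrak z$ has full rank in $\mathfrak m$, it is also a Cartan subalgebra of $\mathfrak l$. It contains $\mathfrak c$ and is the centralizer of $\mathfrak c$ in $\mathfrak l$. Hence $\mathfrak c$ contains an element which is regular in $\mathfrak l$. Moreover $\mathfrak a^\theta=\mathfrak t$ is central in $\mathfrak l$, so $\theta$ fixes no nonzero vector of $\mathfrak a\cap[\mathfrak l,\mathfrak l]$.

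Extend $\mathfrak t$ to a Cartan subalgebra $\mathfrak t'$ of $\mathfrak g^\theta=\mathfrak m^\theta$, and let $\mathfrak f$ be the centralizer of $\mathfrak t'$ in $\mathfrak g$. By (F), $\mathfrak f$ is a Cartan subalgebra and $\mathfrak t'$ contains regular elements. So $\theta$ preserves a chamber of $\mathfrak f$, and $\theta^r=1$ on $\mathfrak f$. By (F) again, $\mathfrak f\cap\mathfrak m$ is a Cartan subalgebra of $\mathfrak m$, and it lies in $\mathfrak l$.

Thus $\theta^r$ fixes a Cartan subalgebra of $\mathfrak l$ pointwise. It is therefore trivial on the center of $\mathfrak l$, and it preserves each simple ideal of $\mathfrak l$ and is inner on it. Our assumptions imply $d\nmid r$. Hence the center of $\mathfrak l$ does not contribute to $\mathfrak a(\zeta)=\mathfrak a\cap\mathfrak g(\zeta)$.

Consider a $\theta$-orbit of simple ideals of $\mathfrak l$. Its length $p$ divides both $r$ and $d$. On one ideal of the orbit put $\tau=\theta^p$ and $m=d/p$, and let $w$ be the automorphism which $\tau$ induces on the corresponding part of $\mathfrak a$.

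The element $w$ has no fixed vector, since summing one over the orbit would give a fixed vector of $\theta$. In particular $m\ge2$. A regular element of $\mathfrak c$ projects to a regular eigenvector with eigenvalue $\zeta^p=e^{2\pi\mathrm i/m}$. So $w$ has order $m$ and satisfies (R).

If $\tau$ is outer on the ideal, then $p=1$, $m=d$, and its outer order is $r$. Cases (i) and (ii) are therefore excluded by our assumptions. Proposition 2.2 and Lemma 1.1 now give commuting frames in $\mathfrak g(\zeta)$ whose Kostant elements span the part of $\mathfrak a(\zeta)$ belonging to this orbit. Frames from different orbits commute. Together their Kostant elements span $\mathfrak a(\zeta)$, which contains $\mathfrak c$. QED

**Proof of the second assertion.** Let $\mathfrak g$ be of type $D_4$, with $(\nu,\nu)=2$ for all roots, and let $d$ be 3 or 6. With $g$ as in (d) of §2.1, put $w=g^{12/d}$, and let $\theta$ be a unitary lift of $w$ of finite order. Then (T) holds.

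Put $V=V(w,\zeta)$. It has dimension 2 and $\mathfrak h=V\oplus V^*$, so no root vanishes on $V$. Each level set of $|\nu(x)|^2/\|x\|^2$ on $V\setminus\{0\}$ has measure zero. We can therefore choose $x\in V$ such that these numbers are transcendental for all roots $\nu$. In particular $x$ is regular.

Suppose that $x=\sum t_jX_j$ with all $t_j\ne0$, where the $X_j$ are the Kostant elements of commuting frames in $\mathfrak g(\zeta)$. The $X_j$ commute with $x$, so they lie in $V$. Being orthogonal, there are at most two of them.

Suppose there is one frame. Each $2H_i/(H_i,H_i)$ is the semisimple element of an $\mathfrak{sl}_2$-triple, so it has rational square length. Hence all the numbers $(H_i,H_k)$ are rational. By (1.1), the operator $\|x\|^{-2}\operatorname{ad}x^*\operatorname{ad}x$ has a nonzero algebraic eigenvalue. This contradicts the choice of $x$.

Suppose there are two frames. Then $\mathfrak h_{\mathbb R}$ is the orthogonal sum of the planes $Y_{X_1}$ and $Y_{X_2}$. Each $X_j$ centralizes an $\mathfrak{sl}_2$ from the other frame, so some root vanishes on it. Thus each plane contains a root, and, being $w$-stable, contains a system $A_2$. But $D_4$ has no subsystem $2A_2$. QED

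**3.2.** For the rest of §3, $\theta$ is unitary of order $d$ and $\mathfrak g_k=\mathfrak g(\zeta^k)$. Let $G_0$ be the connected group generated by $\exp\operatorname{ad}\mathfrak g_0$.

If $X\in\mathfrak g_1$ has minimal norm in its $G_0$-orbit, then $X$ is normal. Indeed $y=[X,X^*]$ lies in $\mathfrak g_0$, and the derivative of $\|e^{t\operatorname{ad}y}X\|^2$ at $t=0$ is $2\|y\|^2$. Note also that for normal $X$ the center of the centralizer $\mathfrak g^X$ is $*$-stable, and so consists of normal elements.

**Proof of Corollary 0.3.** Choose an element $X$ of the Cartan subspace which has the same centralizer as the whole subspace. Its $G_0$-orbit is closed [Vi], so after conjugation we may assume that $X$ is normal. The subspace lies in the center of $\mathfrak g^X$, so Theorem 0.2 applies. By maximality it equals the span of the resulting Kostant elements. QED

**Lemma 3.1.** *Let $d\geq3$. Suppose that $X\in\mathfrak g_1$ is normal and is conjugate to a nonzero $x\in V(w,\zeta)$. Let $A$ be the restriction of $\operatorname{ad}X^*\operatorname{ad}X$ to $\mathfrak g_0$. For $R>0$, the number of roots whose projection to $Y_x$ has length $R$ is $d$ times the multiplicity of $R^2$ as an eigenvalue of $2A/\|X\|^2$.*

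**Proof.** Let $\mathfrak g^\lambda$ be the $\lambda$-eigenspace of $\operatorname{ad}X$. For $\lambda\neq0$ its dimension is the number of roots $\nu$ with $\nu(x)=\lambda$. By normality, $\operatorname{ad}X^*\operatorname{ad}X$ acts on it as $|\lambda|^2$.

We have $\theta\mathfrak g^\lambda=\mathfrak g^{\zeta^{-1}\lambda}$. So for $\lambda\ne0$ the map
$$v\mapsto\sum_{k=0}^{d-1}\theta^kv\tag{3.1}$$
is an isomorphism from $\mathfrak g^\lambda$ onto $\mathfrak g_0\cap\bigoplus_k\mathfrak g^{\zeta^k\lambda}$. Hence the multiplicity of $|\lambda|^2$ in $A$ is $1/d$ times the number of roots with $|\nu(x)|=|\lambda|$.

Since $\zeta^2\ne1$, we have $(x,x)=0$. The real and imaginary parts of $x$ are therefore orthogonal, each of squared length $\|x\|^2/2$. So the projection of $\nu$ to $Y_x$ has squared length $2|\nu(x)|^2/\|x\|^2$. Finally $\|X\|=\|x\|$, because the norm of a normal element is determined by its adjoint eigenvalues. QED

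The orbit sums (3.1) are the eigenvectors of $A$. They generalize the vectors $z_i$ of [K-10].

**Lemma 3.2.** *Let $w$ and $\theta$ be as in (0.3). There is an inner automorphism $\gamma$ such that $\gamma V(w,\zeta)$ lies in $\mathfrak g_1$ and consists of normal elements.*

**Proof.** Put $V=V(w,\zeta)$, and choose $x\in V$ with the same centralizer as $V$. Let $\dot w$ be an automorphism of $\mathfrak g$ inducing $w$. It differs from $\theta$ by an inner automorphism.

Put $e=\sum_{i\ge1}e_{\alpha_i}$, and complete $e$ and $2\rho^\vee$ to an $\mathfrak{sl}_2$-triple by an element $f$. By [K-63], the affine space $S=e+\mathfrak g^f$ meets each fiber of the adjoint quotient $\mathfrak g\to\mathfrak h/W$ exactly once.

Since $\theta e=\zeta e$ and $\theta f=\zeta^{-1}f$, the map $\zeta^{-1}\theta$ preserves $S$. It permutes the fibers in the same way as $\zeta^{-1}\dot w$, which fixes $x$. So it fixes the point of $S$ in the fiber of $x$. This fiber therefore meets $\mathfrak g_1$, in a closed $G_0$-stable set. A point $X$ of minimal norm in that set is normal, hence semisimple, and so $X=\gamma x$ for some inner automorphism $\gamma$.

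The inner automorphism $\theta^{-1}\gamma\dot w\gamma^{-1}$ fixes $X$. The centralizer of $X$ in the adjoint group is connected, so this automorphism is trivial on the center of $\mathfrak g^X$. That center contains $\gamma V$. Hence $\theta=\zeta$ on $\gamma V$, and the elements of $\gamma V$ are normal. QED

**Proof of Theorem 0.1.** Outside (T), apply Theorem 0.2 to $\gamma V(w,\zeta)$. We obtain commuting frames in $\mathfrak g_1$, with Kostant elements $X_j$, such that
$$\gamma x=\sum_jt_jX_j=\sum_ic_iE_i$$
for all $x\in V(w,\zeta)$. The operator (0.4) is $\operatorname{ad}(\gamma x)^*\operatorname{ad}(\gamma x)$, and $\|\gamma x\|^2=\sum|c_i|^2$ by (1.1). Now apply Lemma 3.1.

In case (T), regard $\mathfrak g$ as the subalgebra generated by the long roots of $F_4$. Since $W(F_4)=\operatorname{Aut}\Delta$, the normalizer of $\mathfrak g$ in the compact group $F_4$ maps onto the group of unitary automorphisms of $\mathfrak g$, with finite kernel. So $\theta$ extends to an inner unitary automorphism of finite order. Apply Theorem 0.2 in $F_4$, and then Lemma 3.1 in $\mathfrak g$. QED

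**Remark.** For $w\in W$ choose $V(w,\zeta)$ of the maximal dimension $a(d)$. By (S1), one system of frames then serves for all planes on which elements of $W$ act as rotations of order $d$. The number of frames is exactly $a(d)$, since the proof of Theorem 0.2 makes their Kostant elements a basis of a $\zeta$-eigenspace of a Weyl group element.

## 4. The special case of $E_8$

**4.1.** If $a(d)=1$, there is only one plane rotated with order $d$ by an element of $W$, up to conjugacy. If moreover $d$ divides the Coxeter number of an irreducible subsystem, this plane is the Coxeter plane of that subsystem. Inspection of the degrees leaves four other cases:
$$(E_6,\,d=9),\qquad(E_7,\,d=14),\qquad(E_8,\,d=24),\qquad(E_8,\,d=20).$$
In these cases we write the operator directly in terms of the extended Dynkin diagram of $\mathfrak g$.

Normalize the roots by $(\nu,\nu)=2$, and number the nodes as in Bourbaki, so that 4 is the branch node, with neighbors 2, 3, 5. Put $Z=\{4\}$ in the first three cases and $Z=\{4,6\}$ in the last. Then $d=\sum_{i\notin Z}n_i$. The variable $z$ will range over the vectors of $\mathfrak h_{\mathbb R}$ orthogonal to $\alpha_b$ for $b\in Z$. The variables $\xi$ and $\eta$ will range over $\mathbb R^3$.

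When $Z=\{4\}$, choose $P_2,P_3,P_5\in\mathbb R^3$ with sum zero and $|P_i|=n_i$. They form a triangle with sides $(2,2,2)$, $(2,3,3)$ or $(3,4,5)$. Put
$$q(z,\xi)=\sum_{i\ne4}n_i\alpha_i(z)^2+2\sum_{i=2,3,5}\alpha_i(z)\,P_i\cdot\xi+2n_4|\xi|^2.\tag{4.1}$$

When $Z=\{4,6\}$, choose $P_2,P_3,P_5$ with sum zero, $|P_2|=3$, $|P_3|=4$ and $P_5=(0,0,3)$. Put
$$\begin{aligned}q(z,\xi,\eta)={}&\sum_{i\ne4,6}n_i\alpha_i(z)^2+2\sum_{i=2,3,5}\alpha_i(z)\,P_i\cdot\xi+6\big(\alpha_5(z)-\alpha_7(z)\big)\eta_3\\&+12|\xi|^2+8|\eta|^2+8\xi_1\eta_1-8\xi_2\eta_2+10\xi_3\eta_3 .\end{aligned}\tag{4.2}$$

**Theorem 4.1.** *In these four cases the squared radii are the eigenvalues of $(2/d)\,q$ with respect to $(z,z)+2|\xi|^2+2|\eta|^2$, where $\eta$ is omitted if $Z=\{4\}$.*

**Proof.** Let $\theta$ be the inner automorphism of order $d$ which fixes $\mathfrak h$ and the $e_{\alpha_b}$ for $b\in Z$, and multiplies the other $e_{\alpha_i}$, including $e_{\alpha_0}$, by $\zeta$. Then $\mathfrak g_0$ is generated by $\mathfrak h$ and one copy of $\mathfrak{sl}_2$ for each $b\in Z$. Its $*$-fixed elements are
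$$y=z+\xi\cdot\sigma+\eta\cdot\sigma',$$
where $\sigma$ and $\sigma'$ are the Pauli matrices at the nodes 4 and 6. We have $(y,y)=(z,z)+2|\xi|^2+2|\eta|^2$.

For $i\notin Z$, the vector $e_{\alpha_i}$ generates a $\mathfrak g_0$-submodule $M_i$ of $\mathfrak g_1$. It is a tensor product of copies of $\mathbb C^2$, one for each neighbor of $i$ in $Z$, and $z$ acts on it as the scalar $\alpha_i(z)$. These modules are mutually orthogonal. We shall take
$$X=\sum_{i\notin Z}\sqrt{n_i}\,v_i$$
with unit vectors $v_i\in M_i$, so that $\|X\|^2=d$.

For a unit vector $v\in\mathbb C^2$, the expectation $\langle(\xi\cdot\sigma)v,v\rangle$ equals $p\cdot\xi$ for a unit vector $p\in\mathbb R^3$, and every $p$ occurs. Also $(\xi\cdot\sigma)^2=|\xi|^2$.

If $Z=\{4\}$, choose $v_i$ with $p=P_i/n_i$ for $i=2,3,5$. If $Z=\{4,6\}$, choose $v_2$ and $v_3$ in the same way, choose $v_7$ with $p=(0,0,-1)$, and put
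$$v_5=(2\,u_+\otimes u_++u_-\otimes u_-)/\sqrt5 ,$$
where $u_\pm$ is the standard basis of $\mathbb C^2$. The expectations of $\xi\cdot\sigma$, of $\eta\cdot\sigma'$ and of their product in $v_5$ are
$$\tfrac35\xi_3,\qquad \tfrac35\eta_3,\qquad \tfrac45\xi_1\eta_1-\tfrac45\xi_2\eta_2+\xi_3\eta_3 .$$

In both cases the terms in $\eta$ cancel or are absent, and
$$(y,[X,X^*])=([y,X],X^*)=\sum_{i\notin Z}n_i\alpha_i(z)+(P_2+P_3+P_5)\cdot\xi=0 .$$
So $X$ is normal. It is conjugate to a vector $x\in\mathfrak h$ with $\zeta x\in Wx$, and $Y_x$ is the plane in question.

The operator $A=\operatorname{ad}X^*\operatorname{ad}X$ commutes with $*$, and
$$(Ay,y)=\|[y,X]\|^2=\sum_{i\notin Z} n_i\|[y,v_i]\|^2 .$$
Expanding the last sum gives $q$. Lemma 3.1 finishes the proof. QED

**4.2.** For $E_8$ the eigenvalues of $q$ are the numbers $|\nu(x)|^2$, where $\|x\|^2=d$. They can be read off from (2.1) and (2.2).

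For $d=24$, take $u=(a,\mathrm ia,b,\mathrm ib)$ with $|a|^2=3+\sqrt3$, $|b|^2=3-\sqrt3$ and $\arg(b/a)=\pi/4$. On vectors of this shape the invariants of $W(F_4)$ of degrees 2 and 6 vanish. The sum of the eighth powers of the long roots is $80(a^8+14a^4b^4+b^8)$, which vanishes for our choice of $a$ and $b$. So we may choose $g$ with $gu=\zeta^2u$, and then $x=(u,\zeta^{-3}u)$ is the eigenvector of (2.1).

The roots of $2D_4$ give $6\pm2\sqrt3$. Every other orbit meets the set of 64 roots $(\pm\varepsilon_i,\pm\varepsilon_j)$ in eight elements. Evaluating these roots on $x$, we obtain the ten eigenvalues
$$6\pm2\sqrt3,\qquad(3\pm\sqrt3)(2\pm\sqrt2),\qquad6\pm2\sqrt6,\qquad6,\qquad6,\tag{4.3}$$
where the signs are independent.

For $d=20$, the eigenvector of (2.2) is $x=(u,\zeta u)$, where the coordinates of $u$ are $\sqrt2$ times the five fifth roots of unity. The roots of $2A_4$ give $5\pm\sqrt5$. Every other orbit meets the set of 50 roots $(\varepsilon_i,\varepsilon_j+\varepsilon_k)$, $j\neq k$, in five elements; here each $\varepsilon_i$ is projected to the span of $A_4$. We obtain the twelve eigenvalues
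$$5\pm\sqrt5,\qquad2\Big(1+\lambda^2-2\lambda\sin\frac{2\pi k}5\Big),\quad\lambda=\frac{-1\pm\sqrt5}2,\quad k=0,\dots,4.\tag{4.4}$$

As a check, both the forms (4.1), (4.2) and the lists (4.3), (4.4) give $\operatorname{tr}A=60$ and $\operatorname{tr}A^2=24d$.

**Remark.** The lists contain nine and ten distinct numbers respectively. So no operator on the 8-dimensional space $\mathfrak h$ could produce these radii, and the passage from $\mathfrak h$ to a larger space is necessary. As with the Gosset circles, the twelve radii for $d=20$ fall into pairs whose ratio is the golden number.

## References

[BS] L. Brillon and V. Schechtman, Coxeter element and particle masses, arXiv:1612.04133.

[EKV] A. G. Elashvili, V. G. Kac and E. B. Vinberg, Cyclic elements in semisimple Lie algebras, *Transform. Groups* **18** (2013), 97–130.

[FLO] A. Fring, H. C. Liao and D. I. Olive, The mass spectrum and coupling in affine Toda theories, *Phys. Lett. B* **266** (1991), 82–86.

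[Fr] M. D. Freeman, On the mass spectrum of affine Toda field theory, *Phys. Lett. B* **261** (1991), 57–61.

[Ka] V. G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge Univ. Press, 1990.

[KN] G. Kempf and L. Ness, The length of vectors in representation spaces, *Lecture Notes in Math.* **732** (1979), 233–243.

[K-55] B. Kostant, On the conjugacy of real Cartan subalgebras I, *Proc. Nat. Acad. Sci. USA* **41** (1955), 967–970.

[K-59] B. Kostant, The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group, *Amer. J. Math.* **81** (1959), 973–1032.

[K-63] B. Kostant, Lie group representations on polynomial rings, *Amer. J. Math.* **85** (1963), 327–404.

[K-10] B. Kostant, Experimental evidence for the occurrence of $E_8$ in nature and the radii of the Gosset circles, arXiv preprint, March 2010.

[LSS] M. W. Liebeck, J. Saxl and G. M. Seitz, Subgroups of maximal rank in finite exceptional groups of Lie type, *Proc. London Math. Soc.* **65** (1992), 297–325.

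[L-25] M. T. Luu, The Toda-Weyl mass spectrum, arXiv:2502.06732.

[L-26] M. T. Luu, Weyl orbit particles, arXiv:2606.23887.

[Pa] D. I. Panyushev, On invariant theory of $\theta$-groups, *J. Algebra* **283** (2005), 655–670.

[RLYG] M. Reeder, P. Levy, J.-K. Yu and B. H. Gross, Gradings of positive rank on simple Lie algebras, *Transform. Groups* **17** (2012), 1123–1190.

[Sp] T. A. Springer, Regular elements of finite reflection groups, *Invent. Math.* **25** (1974), 159–198.

[Su] M. Sugiura, Conjugate classes of Cartan subalgebras in real semisimple Lie algebras, *J. Math. Soc. Japan* **11** (1959), 374–434.

[Vi] E. B. Vinberg, The Weyl group of a graded Lie algebra, *Math. USSR-Izv.* **10** (1976), 463–495.
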